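\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\Wei}{Wei}
\DeclareMathOperator{\Fre}{Fre}

\title[Extreme values via Farey arcs]{Extreme values for toral translations via Farey arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Das, Ghosh and Narasimhan proved Weibull and Fr\'echet limit laws for nearest
neighbour distances in inhomogeneous Diophantine approximation with a fixed
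Diophantine shift. Their proof rests on an effective Ratner theorem, effective
multiple equidistribution, and volume formulas on the space of affine lattices.

We give a short elementary proof that needs none of these. On a Farey arc, the
event in question asks a translate of $\Z^2$ to have enough points in a long
thin parallelogram. Sliding two such parallelograms along themselves shows that
their events are almost independent. This reduces the problem to counting
fractions. We also recover the companion theorem for the shift $0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\T=\R/\Z$, and let $\langle x\rangle$ be the distance from $x$ to the
nearest integer. By Dirichlet's theorem, $T\min_{1\le q\le T}\langle
q\alpha\rangle$ never exceeds $1$. No such bound holds when the multiples of
$\alpha$ must approach a prescribed point $\xi\neq0$, and the corresponding
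quantity typically becomes both very small and very large as $T$ grows. Das,
Ghosh and Narasimhan \cite{DGN} found the limit laws of these extremes along
sparse sets of times. Our purpose is to prove their theorem by elementary means.
We begin with the definitions needed to state it.

\begin{definition}
For $\alpha,\xi\in\T$, $r\geq1$ and $T\ge r$, let $k^{(r)}_\xi(T;\alpha)$ be the
$r$-th smallest of the numbers $T\langle q\alpha-\xi\rangle$, where the integer
$q$ runs over $[0,T]$ if $\xi\ne0$ and over $[1,T]$ if $\xi=0$. For a finite set
$\Delta$ of times, put
\[
\mathfrak m^{(r)}_\xi(\Delta;\alpha)=\min_{T\in\Delta}k^{(r)}_\xi(T;\alpha),
\qquad
\mathfrak M^{(1)}_\xi(\Delta;\alpha)=\max_{T\in\Delta}k^{(1)}_\xi(T;\alpha).
\]
\end{definition}

\begin{definition}
The shift $\xi$ is of Diophantine type if, for some $\kappa>0$ and $M\ge2$, every
fraction $p/q$ with $q\geq 1$ satisfies $|\xi-p/q|\ge\kappa q^{-M}$.
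\end{definition}

The laws $\Wei(\lambda,a)$ and $\Fre(\lambda,a)$ on $(0,\infty)$ have
distribution functions $1-e^{-\lambda s^a}$ and $e^{-\lambda s^{-a}}$. The arrow
$\Rightarrow$ denotes convergence in distribution when $\alpha$ is uniform on
$\T$. We consider finite sets $\Delta_n\subset[1,\infty)$ for which
\begin{equation}\label{lac}
|\Delta_n|\to\infty,\qquad
\frac{\min_{T\ne T'\in\Delta_n}|\log(T/T')|}{\log|\Delta_n|}\to\infty,\qquad
\frac{\log\min\Delta_n}{\log|\Delta_n|}\to\infty .
\end{equation}

\begin{thm}[{\cite[Theorem 1.5]{DGN}}]\label{main}
Suppose that $\xi$ is of Diophantine type and that \eqref{lac} holds. For
$r\geq 2$ let $c_r=\frac{12}{\pi^2}\big(\frac1{(r-1)^2}-\frac1{r^2}\big)$. Then
\begin{align*}
|\Delta_n|\,\mathfrak m^{(1)}_\xi(\Delta_n;\cdot)&\Rightarrow\Wei(2,1),\\
|\Delta_n|^{1/2}\,\mathfrak m^{(r)}_\xi(\Delta_n;\cdot)&\Rightarrow\Wei(c_r,2)
\qquad(r\ge2),\\
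|\Delta_n|^{-1}\,\mathfrak M^{(1)}_\xi(\Delta_n;\cdot)&\Rightarrow\Fre(1/\pi^2,1).
\end{align*}
\end{thm}

The last section, on which Theorem \ref{main} does not depend, treats the
companion result for $\xi=0$.

\begin{thm}[{\cite[Theorem 1.6]{DGN}}]\label{hom}
If \eqref{lac} holds, then
\begin{align*}
|\Delta_n|\,\mathfrak m^{(r)}_0(\Delta_n;\cdot)
&\Rightarrow\Wei\big(12/(\pi^2r^2),1\big)\qquad(r\ge1),\\
(|\Delta_n|\log|\Delta_n|)^{1/2}\big(1-\mathfrak M^{(1)}_0(\Delta_n;\cdot)\big)
&\Rightarrow\Wei(3/\pi^2,2).
\end{align*}
\end{thm}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item The only number theory quoted in our proof of Theorem \ref{main} consists
of the basic properties of Farey fractions, the theorems of Dirichlet and
Minkowski, and M\"obius inversion with $\sum\mu(\ell)\ell^{-2}=6/\pi^2$. For the
maxima in Theorem \ref{hom}, and only there, we also quote the equidistribution
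of modular inverses.
\item The proof needs less than \eqref{lac}. With $N=|\Delta_n|\to\infty$, it is
enough that consecutive times have ratio at least $N^{84}$ and that
$\min\Delta_n$ exceeds a fixed power of $N$ depending on $\xi$. At each fixed
point, the distribution functions in Theorem \ref{main} then converge with error
$O(N^{-1})$ for the minima and $O(N^{-1/2})$ for the maxima. The exponents have
not been optimised.
\end{enumerate}

The proof in \cite{DGN} follows the Poisson approximation scheme of Bj\"orklund
and Gorodnik \cite{BG1}. It obtains effective equidistribution of all orders by
feeding Str\"ombergsson's effective Ratner theorem \cite{S2} and exponential
mixing into the main theorem of \cite{BG2}. It then smooths the targets, takes
their volumes from Str\"ombergsson and Venkatesh \cite{SV}, and applies the
method of moments. That route handles general targets in the space of affine
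lattices, whereas we treat only those that occur in the two theorems. For related
limit theorems obtained by homogeneous dynamics, see Dolgopyat, Fayad and Liu
\cite{DFL}, Aggarwal, Das and Ghosh \cite{ADG}, and Gorodnik and Ouaggag
\cite{GO}.

Several of our ingredients have precedents. The elementary study of such
distributions, for $\xi=0$ and a single time, goes back to Erd\H os, Sz\"usz and
Tur\'an \cite{EST}, Friedman and Niven \cite{FN}, and Kesten \cite{Ke}.
Separating off the average over all translates of a lattice is also the first
step of \cite{S2}, where the remainder is estimated by Fourier series and
Kloosterman sums. The volumes in Section \ref{sec:vol} are localised versions of
those in \cite{SV,DGN}. We derive them from two familiar facts: lattice points in
a small convex set are collinear (compare \cite{EM,SV}), and a lattice avoids a
large convex set only by lying on widely spaced lines (compare \cite{S1}). The
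sliding argument of Lemma \ref{slide} is in the spirit of Hopf's argument for
ergodicity, and the block decomposition after it is the one behind the
Denjoy--Koksma inequality. Section \ref{sec:hom} combines Farey arcs with modular
inverses in the manner of Boca, Cobeli and Zaharescu \cite{BCZ}.

\section{Notation and setup}

\subsection{Notation}
Throughout, $K\ge2$ is an integer and
\[
L=K^{40},\qquad T\ge\max(L^2,r),\qquad Q=T/L,\qquad 0<t\le K .
\]
Eventually $K=|\Delta_n|^2$, and errors $O(1/K)$ will be negligible. Implied
constants are absolute unless a subscript indicates otherwise. We write
$x_+=\max(x,0)$, and $\T^2$ carries its Haar probability measure.

An \emph{arc of order $Q$} is an interval $I=[a/c,b/d]\subset[0,1]$ between
consecutive reduced fractions with denominators at most $Q$. Recall that
$bc-ad=1$, $|I|=1/(cd)$, $c+d>Q$, and that $(c,d)$ determines $I$. The map
\[
\gamma(m,n)=m(c,a)+n(d,b)
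\]
lies in $\mathrm{SL}_2(\Z)$. The reduced fractions $p/q$ in the interior of $I$
are given by $(q,p)=\gamma(m,n)$ with $m,n\ge1$ coprime.

Call $I$ \emph{good} if $c,d\ge Q/K$, and \emph{bad} otherwise. A fraction with
denominator $q<Q/K$ borders two arcs modulo $1$, each of length at most $2/(qQ)$.
Hence
\begin{equation}\label{arcs}
\sum_{I\text{ bad}}|I|\le\frac4K,\qquad\text{while}\qquad
|I|\le\frac{K^2}{Q^2}\quad\text{for good }I.
\end{equation}
We measure equidistribution by the seminorm
\[
\|F\|_Q=\sum_{I\text{ of order }Q}\Big|\int_IF(\alpha)\,d\alpha\Big|.
\]
If $F_1\le F\le F_2$, then $\|F\|_Q\le\|F_1\|_Q+\|F_2\|_Q$.

The linear map $g_\alpha(q,p)=(T(q\alpha-p),\,q/T)$ has determinant $1$. Let
$E_t=[-t,t]\times[0,1]$, and for $\theta\in\T^2$ put
\[
\nu(\alpha,\theta)=\#\big(g_\alpha(\Z^2+\theta)\cap E_t\big),\qquad
V_r(\alpha)=\Leb\{\theta\in\T^2:\nu(\alpha,\theta)\ge r\}.
\]
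Since $T>2t$, each $q$ accounts for at most one point of
$g_\alpha(\Z^2+(0,\xi))$ in $E_t$. So for $\xi\neq0$,
\begin{equation}\label{dict}
k^{(r)}_\xi(T;\alpha)\le t\iff\nu(\alpha,(0,\xi))\ge r .
\end{equation}

\subsection{Method of proof}
We show that the set $\{k^{(r)}_\xi(T;\cdot)\le t\}$ has nearly the same density
in most arcs of order $Q$. The sets belonging to earlier times have so few
endpoints that their indicator functions are constant on most of these arcs.
Thus each event is almost independent of its entire past, and no estimate of
higher correlations is required. To find the density, we replace the fixed
translate $(0,\xi)$ in \eqref{dict} by a random one. This leaves $V_r$, which can
be evaluated by sums over fractions.

\subsection{Structure of the paper}
Section \ref{sec:vol} shows that $V_r$ is close to an explicit constant in
$\|\cdot\|_Q$. Section \ref{sec:equi} justifies the passage to a random translate,
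and is the only place where the Diophantine condition is used. Section
\ref{sec:poi} gives the Poisson law. The two theorems are deduced in Sections
\ref{sec:main} and \ref{sec:hom}.

\section{Volume estimates}\label{sec:vol}

\subsection{Sums over fractions}
For a function $\phi$ on $\R\times(0,\infty)$, let
\[
\widehat\phi(\alpha)=\sum_{q\ge1,\ \gcd(p,q)=1}\phi(g_\alpha(q,p)).
\]

\begin{lem}\label{count}
Let $\phi(x,y)\in[0,1]$ be measurable, non-increasing in $y$, and zero outside
$[-2,2]\times(0,1]$. Then
$\big\|\widehat\phi-\frac6{\pi^2}\iint\phi\big\|_Q\ll1/K$.
\end{lem}

\begin{proof}
Put $\psi(y)=\int\phi(x,y)\,dx\le4$. The term of $p/q$ has integral
$\psi(q/T)/(qT)$ and vanishes for $|\alpha-p/q|>2/(qT)$. The terms with $q\le Q$
contribute at most $4Q/T=4/L$ to $\int_0^1\widehat\phi$, so we discard them. If
$q>Q$, then $p/q$ is at distance at least $1/(qQ)>2/(qT)$ from the endpoints of
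every arc. The remaining terms therefore have integral
\begin{equation}\label{arcsum}
\frac1T\sum_{\substack{m,n\ge1\\ \gcd(m,n)=1}}\frac{\psi((mc+nd)/T)}{mc+nd}
\end{equation}
over the arc $I=[a/c,b/d]$.

For $Y>0$, let $W(Y)$ be the sum of $1/(mc+nd)$ over all $m,n\ge1$ with
$mc+nd\le Y$. Comparison with the integrals over $(1,\infty)^2$ and
$(0,\infty)^2$ gives
\[
|I|\int_0^Y\Big(1-\frac{c+d}z\Big)_+dz\le W(Y)\le|I|\,Y .
\]
As $\min(1,(c+d)/z)\le\sqrt{2Q/z}$, we get $W(Y)=|I|\,(Y+O(\sqrt{QY}))$. The same
sum restricted to coprime pairs is thus
\[
\sum_{\ell\ge1}\frac{\mu(\ell)}\ell\,W(Y/\ell)
=|I|\Big(\frac6{\pi^2}Y+O(\sqrt{QY})\Big).
\]
So \eqref{arcsum} equals $|I|\big(\frac6{\pi^2}\int\psi+O(L^{-1/2})\big)$ when
$\psi$ is the indicator function of an initial segment of $(0,1]$. The same holds
for our non-increasing $\psi=\int_0^4\one_{\{\psi>s\}}\,ds$. Now sum over $I$.
\end{proof}

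In the next two proofs, $\bv$ runs over the primitive vectors of $g_\alpha\Z^2$
up to sign. The vector $(T,0)$ is too long to contribute, and the others are
exactly those that appear in $\widehat\phi$.

\subsection{Small rectangles}

\begin{lem}\label{small}
If $t<1/2$, then
\[
\|V_1-2t\|_Q\ll t^2+1/K,\qquad \|V_r-c_rt^2\|_Q\ll1/K\quad(r\ge2).
\]
\end{lem}

\begin{proof}
A triangle in $E_t$ has area at most $t<1/2$, so the points of
$g_\alpha(\Z^2+\theta)$ in $E_t$ are collinear. By convexity they form an
arithmetic progression with primitive difference. For $j\ge1$, the number of
pairs $\{\bz,\bz+j\bv\}$ among them is therefore $(\nu-j)_+$. Averaging over
$\theta$ gives
\[
\int_{\T^2}(\nu-j)_+\,d\theta=\sum_{\bv}\area\big(E_t\cap(E_t-j\bv)\big)
=\widehat\phi_j(\alpha),
\]
where $\phi_j(x,y)=(2t-j|x|)_+(1-jy)_+$. We also have $\int\nu\,d\theta=2t$ and
$\one_{\{\nu\ge r\}}=(\nu-r+1)_+-(\nu-r)_+$. Hence
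\[
V_1=2t-\widehat\phi_1,\qquad V_r=\widehat\phi_{r-1}-\widehat\phi_r\quad(r\ge2).
\]
Since $\iint\phi_j=2t^2/j^2$, Lemma \ref{count} finishes the proof.
\end{proof}

\subsection{Large rectangles}

\begin{lem}\label{large}
If $t\ge2$, then $\big\|1-V_1-\frac1{\pi^2t}\big\|_Q\ll t^{-3/2}+1/K$.
\end{lem}

\begin{proof}
For primitive $\bv=(x,y)$, the linear form $\det(\bv,\cdot)$ maps $E_t$ onto an
interval of length $\wid(\bv)=|x|+2t|y|$. It maps $g_\alpha(\Z^2+\theta)$ onto a
uniformly distributed translate of $\Z$, and the fibres are progressions with
difference $\bv$. In particular
\[
1-V_1\ge(1-\wid(\bv))_+ .
\]
The right side is positive for at most one $\bv$, because
$|\det(\bv,\bv')|\le\wid(\bv)\wid(\bv')/(2t)$.

Let $\eta=(2t)^{-1/2}\le1/2$. By Minkowski's theorem, some primitive $\bv$ has
$|x|\le2t\eta$ and $|y|\le\eta$. Shrink $E_t$ about its centre by the factor
$1-\eta$ to get a rectangle $E'$. Then $E'+[-\frac12,\frac12]\bv\subset E_t$. So
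if the line containing a fibre meets $E'$, that fibre has a point in $E_t$. For
this $\bv$ we obtain
\[
1-V_1\le(1-(1-\eta)\wid(\bv))_+ .
\]
Writing $\chi_\sigma=(1-\sigma\wid)_+$, we have shown that
$\widehat\chi_1\le1-V_1\le\widehat\chi_{1-\eta}$. The integral of $\chi_\sigma$
over the upper half-plane is $1/(6t\sigma^2)$, and Lemma \ref{count} applies to
both bounds.
\end{proof}

\section{Effective equidistribution on Farey arcs}\label{sec:equi}

\begin{prop}\label{equi}
For $\xi$ of Diophantine type there is $C=C(\xi)$ such that, whenever $T\ge L^C$,
the set $S=\{\alpha:k^{(r)}_\xi(T;\alpha)\le t\}$ satisfies
$\|\one_S-V_r\|_Q\ll1/K$.
\end{prop}

\subsection{Coordinates on an arc}
For a parallelogram $P\subset\R^2$, let $f_P$ be the indicator function of the
set of $\theta\in\T^2$ such that $\Z^2+\theta$ has at least $r$ points in $P$.
The mean number of points of $\Z^2+\theta$ in a set is its area, so
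\begin{equation}\label{symdiff}
\int_{\T^2}|f_P-f_{P'}|\le\area(P\triangle P').
\end{equation}

Parametrise $I=[a/c,b/d]$ by $\alpha=a/c+\tau/(cd)$, $0\le\tau\le1$. Then
\begin{equation}\label{coords}
g_\alpha\gamma(m,n)=\Big(\frac{T\tau}d\,m-\frac{T(1-\tau)}c\,n,\
\frac{mc+nd}T\Big).
\end{equation}
The preimage of $E_t$ under this map is the parallelogram
\[
P_{c,d,\tau}=[-t,t]\,\bw+[0,1]\,\be_\tau,\qquad
\bw=\Big(\frac dT,-\frac cT\Big),\quad
\be_\tau=\Big(\frac{T(1-\tau)}c,\frac{T\tau}d\Big),
\]
where $\det(\bw,\be_\tau)=1$. Moreover $\gamma$ preserves the measure on $\T^2$
and sends $\theta_{c,d}=(-d\xi,c\xi)$ to $(0,\xi)$. By \eqref{dict},
\begin{equation}\label{Phi}
\int_I(\one_S-V_r)=|I|\,\Phi_{c,d}(\theta_{c,d}),\qquad
\Phi_{c,d}(\theta):=\int_0^1\Big(f_{P_{c,d,\tau}}(\theta)
-\int_{\T^2}f_{P_{c,d,\tau}}\Big)d\tau .
\end{equation}
The definitions of $P_{c,d,\tau}$, $\theta_{c,d}$ and $\Phi_{c,d}$ make sense for
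all integers $1\le c,d\le Q$, coprime or not.

\subsection{Sliding the parallelograms}

\begin{lem}\label{slide}
For $1\le c,d\le Q$ we have $\int_{\T^2}|\Phi_{c,d}|\ll(t/L)^{1/4}$.
\end{lem}

\begin{proof}
Fix $\tau\ne\tau'$, and write $f=f_{P_{c,d,\tau}}$ and $f'=f_{P_{c,d,\tau'}}$.
Decompose $\bz=(z_1,z_2)\in[0,1]^2$ as $y\be_\tau+y'\be_{\tau'}$, that is, solve
\[
y(1-\tau)+y'(1-\tau')=z_1c/T,\qquad y\tau+y'\tau'=z_2d/T .
\]
Both right sides lie in $[0,1/L]$, so $|y|,|y'|\le1/(L|\tau-\tau'|)$. Sliding
$P_{c,d,\tau}$ by $y\be_\tau$ changes it by a set of area at most $4t|y|$, and
likewise for $\tau'$. By translation invariance and \eqref{symdiff},
\begin{align*}
\int f(\theta)f'(\theta+\bz)\,d\theta
&=\int f(\theta-y\be_\tau)f'(\theta+y'\be_{\tau'})\,d\theta\\
&=\int ff'+O\Big(\frac t{L|\tau-\tau'|}\Big).
\end{align*}
The average of the left side over $\bz$ is $\int f\int f'$. Thus the covariance
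of $f$ and $f'$ is $O(t/(L|\tau-\tau'|))$, and it is also at most $1$ in absolute
value. Since $\min(1,x)\le\sqrt x$,
\[
\int_{\T^2}\Phi_{c,d}^2\ll\int_0^1\!\!\int_0^1
\Big(\frac t{L|\tau-\tau'|}\Big)^{1/2}d\tau\,d\tau'\ll(t/L)^{1/2}.
\]
The lemma follows by Cauchy--Schwarz.
\end{proof}

\subsection{Averaging over the arcs}
As $(c,d)$ runs over a short block, the parallelograms hardly move, while the
points $\theta_{c,d}$ spread evenly over $\T^2$. This lets us apply Lemma
\ref{slide}.

\begin{proof}[Proof of Proposition \ref{equi}]
Dirichlet's theorem gives a reduced fraction $h/H$ with $H\le\sqrt Q$ and
\[
|\xi-h/H|\le1/(H\sqrt Q)\le H^{-2}.
\]
The Diophantine condition forces $H^{M-1}\ge\kappa\sqrt Q$. So $H\ge L^3$ if $C$
is large enough.

Cut the integer points of $[Q/K,Q]^2$ into $O(Q^2/H^2)$ blocks, each a product of
two sets of at most $H$ consecutive integers. Fix a block $\mathcal B$ and a
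point $(c_0,d_0)\in\mathcal B$. The squares
\[
U_{c,d}=\theta_{c_0,d_0}+\frac hH\,(d_0-d,\,c-c_0)+\Big[0,\frac1H\Big)^2,
\qquad(c,d)\in\mathcal B,
\]
are disjoint modulo $\Z^2$, and every $\theta\in U_{c,d}$ is within $O(1/H)$ of
$\theta_{c,d}$. Within the block, $t\bw$ varies by $O(1/H)$, and $\be_\tau$
varies by $O(THK^2/Q^2)=O(K^2L/H)$. Hence, for $\theta\in U_{c,d}$, corresponding
vertices of
\[
P'=P_{c,d,\tau}+\theta-\theta_{c,d}\qquad\text{and}\qquad P=P_{c_0,d_0,\tau}
\]
are within $\rho$ of each other, where $\rho$ is an absolute constant times
$K^2L/H$. By convexity, $P\triangle P'$ lies in the closed $\rho$-neighbourhood
$B_\tau$ of $\partial P$. The perimeter of $P$ is $O(KL)$, so
$\area(B_\tau)\ll K^3L^2/H\le K^3/L$.

Now $f_{P'}(\theta)=f_{P_{c,d,\tau}}(\theta_{c,d})$, and this equals
$f_P(\theta)$ unless $\Z^2+\theta$ meets $B_\tau$. By \eqref{symdiff}, the means
of $f_{P'}$ and $f_P$ differ by at most $\area(B_\tau)$. So for all
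$\theta\in U_{c,d}$,
\[
|\Phi_{c,d}(\theta_{c,d})|\le|\Phi_{c_0,d_0}(\theta)|
+\int_0^1\Big(\#\big((\Z^2+\theta)\cap B_\tau\big)+\area(B_\tau)\Big)d\tau .
\]
The right side does not involve $(c,d)$. Integrate over $U_{c,d}$, sum over the
block, and use Lemma \ref{slide}:
\[
\frac1{H^2}\sum_{(c,d)\in\mathcal B}|\Phi_{c,d}(\theta_{c,d})|
\ll(K/L)^{1/4}+K^3/L\ll K^{-3}.
\]
Finally, \eqref{arcs} and \eqref{Phi} give
\[
\|\one_S-V_r\|_Q\ll\frac1K+\frac{K^2}{Q^2}\cdot\frac{Q^2}{H^2}\cdot
\frac{H^2}{K^3}\ll\frac1K.\qedhere
\]
\end{proof}

\section{Poisson law for subsets of \texorpdfstring{$\T$}{T}}\label{sec:poi}

\begin{lem}\label{poi}
Let $N\ge2$, $K=N^2$ and $0<\lambda\le N$. Let $T_1,\dots,T_N$ satisfy
$T_1\ge L^2$ and $T_i\ge K^2LT_{i-1}$ for $i\geq 2$. Suppose that
$S_i\subset\T$ has at most $2T_i^2$ boundary points and that
$\|\one_{S_i}-\lambda/N\|_{T_i/L}\le\varepsilon$ for every $i$. Then for
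$0\le\zeta\le1$,
\[
\int_\T\prod_{i=1}^N(1-\zeta\one_{S_i})
=e^{-\zeta\lambda}+O_\lambda(N\varepsilon+1/N).
\]
\end{lem}

\begin{proof}
Let $\Pi_i$ be the product of the first $i$ factors, with $\Pi_0=1$. For
$i\geq 2$, the step function $\Pi_{i-1}$ takes values in $[0,1]$ and has
$O(T_{i-1}^2)$ discontinuities. By \eqref{arcs}, the arcs of order $Q=T_i/L$ on
which it is not constant have total length
$O(1/K+T_{i-1}^2K^2/Q^2)=O(1/K)$. So for every $i\geq1$,
\[
\Big|\int\Pi_{i-1}\,(\one_{S_i}-\lambda/N)\Big|\le\varepsilon+O(1/K).
\]
Hence $\int\Pi_i=(1-\zeta\lambda/N)\int\Pi_{i-1}+O(\varepsilon+1/K)$, and we
iterate this $N$ times.
\end{proof}

If $N\to\infty$ and $\varepsilon=o(1/N)$, the lemma says that the generating
function of $\sum_i\one_{S_i}$ tends to that of the Poisson law with mean
$\lambda$. We need only the case $\zeta=1$: the set of $\alpha$ lying in no $S_i$
has measure $e^{-\lambda}+o(1)$.

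\section{Proof of Theorem \ref{main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $s>0$. Let $T_1<\dots<T_N$ be the elements of $\Delta_n$, and put $K=N^2$. By
\eqref{lac}, for large $n$ these times meet the requirements of Proposition
\ref{equi} and Lemma \ref{poi}. A boundary point of
$\{k^{(r)}_\xi(T;\cdot)\le t\}$ solves $q\alpha\equiv\xi\pm t/T\pmod 1$ for some
$1\le q\le T$, so there are at most $2T^2$ of them. In each case below we combine
Proposition \ref{equi} with a volume estimate and then apply Lemma \ref{poi}.

\medskip
\noindent\underline{\textbf{Case 1:} minima, $r=1$.}
Take $t=s/N$ and $S_i=\{k^{(1)}_\xi(T_i;\cdot)\le t\}$. By Lemma \ref{small} we
may take $\lambda=2s$ and $\varepsilon\ll_sN^{-2}$. Thus
\[
\Leb\{N\,\mathfrak m^{(1)}_\xi(\Delta_n;\cdot)>s\}=e^{-2s}+O_s(N^{-1}).
\]

\noindent\underline{\textbf{Case 2:} minima, $r\ge2$.}
Take $t=s/\sqrt N$ and $S_i=\{k^{(r)}_\xi(T_i;\cdot)\le t\}$. By Lemma
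\ref{small} we may take $\lambda=c_rs^2$ and $\varepsilon\ll N^{-2}$. Thus
\[
\Leb\{N^{1/2}\,\mathfrak m^{(r)}_\xi(\Delta_n;\cdot)>s\}
=e^{-c_rs^2}+O_{r,s}(N^{-1}).
\]

\noindent\underline{\textbf{Case 3:} maxima.}
Take $t=sN$, which lies in $[2,K]$ for large $n$, and
$S_i=\{k^{(1)}_\xi(T_i;\cdot)>t\}$. By Lemma \ref{large} we may take
$\lambda=1/(\pi^2s)$ and $\varepsilon\ll_sN^{-3/2}$. Thus
\[
\Leb\{N^{-1}\,\mathfrak M^{(1)}_\xi(\Delta_n;\cdot)\le s\}
=e^{-1/(\pi^2s)}+O_s(N^{-1/2}).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{hom}}\label{sec:hom}

For $\xi=0$ the minima follow at once from Lemma \ref{count}, but the maxima need
one more counting lemma. For coprime $m,n\ge1$, let $\bar n\in[1,m]$ be the
inverse of $n$ modulo $m$, and let $\varphi$ be Euler's function. We use the
following standard consequence of the bound for Kloosterman sums
\cite[Theorem 13]{Sh}: for $X\ge0$ and $0\le Y\le m$,
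\begin{equation}\label{kl}
\#\{1\le n\le X:\gcd(m,n)=1,\ \bar n\le Y\}
=\frac{\varphi(m)}{m^2}XY+O\big(m^{2/3}(1+X/m)\big).
\end{equation}
(The reference gives the error $m^{1/2+o(1)}$ for integers $X,Y<m$. Rounding and
periodicity in $n$ give \eqref{kl}.)

\begin{lem}\label{dir}
Let $1/2\le t<1$ and $S=\{k^{(1)}_0(T;\cdot)>t\}$. Put
\[
\Omega=\{(x,y):x,y\le1<x+y\},\qquad G(x,y)=\frac{(1-t(x+y))_+}{xy}.
\]
Then $\big\|\one_S-\frac6{\pi^2}\iint_\Omega G\big\|_Q\ll1/K$.
\end{lem}

\begin{proof}
An arc of order $T$ has denominators $xT,yT$ with $(x,y)\in\Omega$. Apply
\eqref{coords} to it. Since $0<mx+ny\le1$ forces $mn\le0$, we find that
$k^{(1)}_0(T;\alpha)=\min(\tau/y,(1-\tau)/x)$ on this arc. So $S$ meets it in a
set of length $G(x,y)/T^2$.

Let $G_K$ equal $G$ on the convex polygon $\Omega_K=\Omega\cap\{x,y\ge1/K\}$ and
vanish elsewhere. Replacing $G$ by $G_K$ discards the bad arcs of order $T$,
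whose total length is at most $4/K$, and it changes the integral by $O(1/K)$. On
$\Omega_K$ the function $G$ is at most $K^2$ and has Lipschitz constant $O(K^3)$.

Fix a good arc $I=[a/c,b/d]$ of order $Q$, and put $u=c/T$ and $v=d/T$. Both lie
in $[1/(KL),1/L]$, and $T^{-2}=uv|I|$. By \eqref{arcs}, it suffices to prove
\begin{equation}\label{goal}
uv\sum G_K(x,y)=\frac6{\pi^2}\iint G_K+O(1/K),
\end{equation}
where the sum is over the arcs of order $T$ inside $I$.

For coprime $m,n\ge1$, the fraction given by $\gamma(m,n)$ is the mediant of
exactly one pair of Farey neighbours in $I$. The left one is given by
$\gamma(\bar n,(n\bar n-1)/m)$. With $z=mu+nv$ and $\omega=\bar n/m$, their
denominators $xT,yT$ satisfy
\[
x=\omega z-v/m,\qquad y=(1-\omega)z+v/m,\qquad 0<v/m\le1/L.
\]
They bound an arc of order $T$ exactly when $(x,y)\in\Omega$. We may therefore
take the sum in \eqref{goal} over all coprime $m,n\ge1$.

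Let $0\le z_0\le2$ and $0\le\omega_0\le1$. Sum \eqref{kl} over
$m\le z_0/u\le2KL$, with $X=(z_0-mu)/v\le 2KL$ and $Y=\omega_0m$. Using
$\sum_{m\le R}\varphi(m)/m=6R/\pi^2+O(\log(2+R))$, we obtain
\begin{equation}\label{disc}
uv\,\#\{(m,n):z\le z_0,\ \omega\le\omega_0\}
=\frac3{\pi^2}z_0^2\omega_0+O(K^2L^{-1/3}).
\end{equation}
The main term is the distribution function of $\frac6{\pi^2}z\,dz\,d\omega$. The
map $(z,\omega)\mapsto(\omega z,(1-\omega)z)$ carries this measure to
$\frac6{\pi^2}dx\,dy$, and it is bi-Lipschitz on $(1,2]\times(0,1]$. Cut this
region into $K^8$ squares of side $K^{-4}$, and count the points in each by
\eqref{disc}. Only $O(K^4)$ squares have image within $2/L$ of
$\partial\Omega_K$. For each of the others, $G_K$ varies by $O(1/K)$ on the
$2/L$-neighbourhood of the image. The error in \eqref{goal} is therefore
\[
\ll K^4\cdot K^{-8}\cdot K^2+K^{-1}+K^8\cdot K^2\cdot K^2L^{-1/3}\ll1/K.\qedhere
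\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{hom}]
We keep $s$, $N$, $K$ and $T_i$ from Section \ref{sec:main}. The count of
boundary points is unchanged.

\medskip
\noindent\underline{\textbf{Case 1:} minima.}
Take $t=s/N<1/2$. As in Lemma \ref{small}, the points of $g_\alpha\Z^2$ in $E_t$
are collinear, so they are of the form $0,\bv,2\bv,\dots$ with $\bv$ primitive.
Hence the indicator function of $\{k^{(r)}_0(T;\cdot)\le t\}$ is $\widehat\phi$,
where $\phi$ is the indicator function of $[-t/r,t/r]\times(0,1/r]$. By Lemma
\ref{count}, Lemma \ref{poi} applies with $\lambda=12s/(\pi^2r^2)$ and
$\varepsilon\ll N^{-2}$. This gives the first limit law.

\medskip
\noindent\underline{\textbf{Case 2:} maxima.}
Take $t=1-\delta$, where $\delta=s/\sqrt{N\log N}$. Integrating first along the
lines $x+y=1+\sigma$, we get
\[
\iint_\Omega G=\int_0^{\delta/t}(\delta-t\sigma)\,
\frac{2\log(1/\sigma)}{1+\sigma}\,d\sigma
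\sim\delta^2\log\frac1\delta\sim\frac{s^2}{2N}.
\]
By Lemma \ref{dir}, Lemma \ref{poi} applies to
$S_i=\{k^{(1)}_0(T_i;\cdot)>t\}$ with $\lambda=3s^2/\pi^2$ and
$\varepsilon=o(1/N)$. Thus
\[
\Leb\big\{(N\log N)^{1/2}\big(1-\mathfrak M^{(1)}_0(\Delta_n;\cdot)\big)\ge
s\big\}\to e^{-3s^2/\pi^2}.\qedhere
\]
\end{proof}

\end{document}
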